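\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\MS}{\mathrm{MS}}

\title{Tight Nisan--Ronen bounds for submodular costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study truthful scheduling of $m$ tasks on $n$ unrelated machines with submodular costs. For additive costs, randomization lowers the optimal approximation ratio from $n$ to about $n/2$. We show that for submodular costs it gives nothing: the optimal ratio of truthful-in-expectation mechanisms is exactly $n$, even when the costs are arbitrarily close to additive. The best previous lower bound was $(n+1)/2$. The bound $n$ holds if and only if at least $n-1$ machines are submodular. For universally truthful mechanisms we prove it with a single submodular machine and only $2n$ tasks. For deterministic mechanisms we find the optimal ratio for all $n$ and $m$: it is $\min\{n,m\}$.
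\end{abstract}

\section{Introduction}

A mechanism solves an optimization problem whose input is held by selfish agents, and it uses payments to make honest reporting their best strategy. Nisan and Ronen~\cite{NR01} proposed scheduling on unrelated machines as a test of how much this requirement costs. Each of $n$ machines privately knows its processing times, and the goal is to minimize the makespan. The VCG mechanism minimizes the total cost instead and has approximation ratio $n$. Nisan and Ronen conjectured that no deterministic truthful mechanism does better.

Christodoulou, Koutsoupias and Kov\'acs~\cite{CKK20} obtained the first superconstant lower bound for unrestricted mechanisms by allowing \emph{submodular} costs. They showed that no deterministic mechanism beats $\sqrt{n-1}$, using $2(n-1)$ tasks and only one non-additive machine. They later proved the conjecture itself~\cite{CKK23}, using a very large number of tasks. The randomized additive problem was settled recently. Every truthful-in-expectation mechanism has ratio at least $(n+1)/2$~\cite{ACKKS26b,Li26,WXZ26}. This is attained for $n\ge7$~\cite{Li26}, and a universally truthful mechanism achieves $n/2+o(n)$~\cite{ACKKS26a,ACKKS26b}.

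Additive costs are submodular, so these lower bounds carry over to submodular costs. The randomized mechanisms do not, because their truthfulness rests on treating the tasks separately. Thus the optimal randomized ratio for submodular costs was only known to lie between $(n+1)/2$ and $n$.

\subsection{Our results}

Our main result closes this gap. Throughout, $n\ge2$.

\begin{theorem}\label{thm:tie}
For every $C<n$ and all sufficiently large $m$, no truthful-in-expectation mechanism has approximation ratio $C$ for $n$ machines with submodular costs and $m$ tasks. For every $\epsilon>0$, this remains true if one machine is additive and the others are submodular and $\epsilon$-additive.
\end{theorem}

VCG is therefore optimal among all randomized mechanisms. For universally truthful mechanisms we get the same bound in the setting of~\cite{CKK20}, with one submodular machine and linearly many tasks.

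\begin{theorem}\label{thm:univ}
If one machine is submodular, the others are additive, and $m\ge2n$, then every universally truthful mechanism has approximation ratio at least $n$.
\end{theorem}

For deterministic mechanisms we determine the ratio for every number of tasks.

\begin{theorem}\label{thm:det}
For all $n$ and $m$, the optimal approximation ratio of deterministic truthful mechanisms for submodular costs is $\min\{n,m\}$.
\end{theorem}

One may ask whether a single submodular machine also suffices in Theorem~\ref{thm:tie}. For $n\ge 3$ it does not. In fact the number $n-1$ cannot be lowered at all.

\begin{theorem}\label{thm:upper}
If two machines are additive and the others are submodular, then for every $m$ there is a truthful-in-expectation mechanism with approximation ratio at most $n-1/(500n)$.
\end{theorem}

We do not determine the exact ratio in the setting of Theorem~\ref{thm:upper}, and our proof of Theorem~\ref{thm:tie} gives no explicit bound on $m$.

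\paragraph{Other valuation classes.}
The proof of Theorem~\ref{thm:tie} only needs room to perturb an additive function in all directions (Definition~\ref{def:thick}). It also gives the tight bound $n$ for coverage, subadditive and supermodular costs.

\subsection{Overview of the techniques}

Both lower bound arguments show that a good mechanism behaves, on suitable instances, like VCG with one weight per machine. The weights may be random, but they cannot depend on the task. Such a mechanism gives $n$ identical tasks to a single machine, although they could be spread evenly.

\paragraph{Truncation.}
A submodular machine can cap its cost at a level $\Theta$. It then either behaves as before or takes all the tasks. The other machines see this switch, so their truthfulness constrains the prices offered to the capped machine. We deduce that these prices are linear. This gives Theorems~\ref{thm:univ} and~\ref{thm:det}.

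\paragraph{Hidden weights.}
The probability that a non-additive machine gets a given \emph{bundle} is a derivative of its utility. Every task goes to exactly one machine, which gives linear relations among the utilities of all machines. We eliminate all utilities but one. For suitable random costs, the result is a recurrence that involves a few ``probe'' tasks. The Hausdorff moment theorem turns the probes into random weights, and the recurrence then identifies the allocation. This gives Theorem~\ref{thm:tie}.

\subsection{Related work}

The lower bound of $2$ in~\cite{NR01} was raised to larger constants in a series of papers, and to $n$ for anonymous mechanisms~\cite{ADL12}; see~\cite{CKK23} for the history. For randomized mechanisms the best lower bound was for a long time $2-1/n$~\cite{MS18}. Fractional and truthful-in-expectation mechanisms with ratio about $n/2$ go back to~\cite{CKK10,LY08}.

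Several of our ingredients have earlier sources. Forcing linear prices by means of a second task comes from the two-player characterizations~\cite{CKV08,DS08} and the twin tasks of~\cite{CKK20}. All of these follow Roberts' theorem~\cite{Rob79} in spirit. Averaging over the root of a star, as in the last step of Theorem~\ref{thm:det}, appears in~\cite{CKK10,CKK23}.

The closest work to Section~\ref{sec:tie} is that of Anastasiadis et al.~\cite{ACKKS26b}. The reservoir of zero-cost tasks is their padding device. They also integrate a two-machine conservation law against exponential weights, and our geometric costs are a discrete form of these weights. Their argument, like the locality theorem of Li~\cite{Li26}, controls the probabilities of single tasks. To get past $(n+1)/2$ we have to control the joint distribution.

\section{Preliminaries}

Let $M$ be the set of $m$ tasks. The \emph{type} of machine $i$ is a monotone cost function $t_i:2^M\to\R_{\ge0}$ with $t_i(\emptyset)=0$. It is \emph{submodular} if $t_i(S\cup T)+t_i(S\cap T)\le t_i(S)+t_i(T)$ for all $S,T$. It is \emph{$\epsilon$-additive} if, for all $S$,
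\[
\Big|t_i(S)-\sum_{e\in S}t_i(\{e\})\Big|\le\epsilon\min\Big\{1,\sum_{e\in S}t_i(\{e\})\Big\}.
\]
We identify additive functions with vectors, and $\one_e$ is the unit vector of task $e$. An allocation $A$ partitions $M$ into bundles $A_i$. Its makespan on the instance $t$ is $\MS(A,t)=\max_it_i(A_i)$, and $\Opt(t)=\min_A\MS(A,t)$.

\paragraph{Mechanism design setting.}
A mechanism maps reported types to an allocation and payments. The utility of a machine is its payment minus its true cost. A deterministic mechanism is \emph{truthful} if an honest report always maximizes utility. A \emph{universally truthful} mechanism is a distribution over such mechanisms, for which the outcome on each instance is a random variable. A randomized mechanism with finite expected payments is \emph{truthful in expectation} if an honest report always maximizes expected utility. We assume no continuity or measurability in the reports. A mechanism has \emph{ratio} $C$ if $\E\,\MS(A,t)\le C\,\Opt(t)$ for every $t$.

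For positive weights $w_i$, minimizing $\sum_iw_it_i(A_i)$ is truthful with the \emph{weighted VCG} payments. With equal weights, the makespan is at most the total cost of an optimal schedule. So the ratio is at most $\min\{n,m\}$ for all cost functions. Also, a mechanism for $m$ tasks gives one for fewer tasks: add tasks of zero marginal cost.

\paragraph{Weak monotonicity.}
Suppose the instances $t^1,\dots,t^k$ differ only in the type of machine $i$, and a deterministic truthful mechanism gives it the bundles $S^1,\dots,S^k$. Adding the incentive constraints gives
\begin{equation}\label{eq:cyc}
\sum_lt_i^l(S^l)\le\sum_lt_i^l(S^{l+1}),\qquad\text{where }S^{k+1}=S^1.
\end{equation}
The case $k=2$ is \emph{weak monotonicity}.

\section{Characterization of prices}\label{sec:char}

In this section and the next, we fix a universally truthful mechanism with ratio $C<\infty$. Each machine is either additive or submodular.

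\subsection{Infinite costs}

For $D\subseteq M$, let $\infty_D(S)$ be $\infty$ if $S$ meets $D$ and $0$ otherwise. An \emph{extended type} of a machine has the form $t+\infty_D$, where $t$ is a rational-valued type of that machine. There are countably many extended instances. We call one \emph{feasible} if its optimum is finite.

\begin{lemma}\label{lem:limit}
There is a random pair $(X,p)$ as follows. $X$ maps extended instances to allocations. For each machine $i$ and extended profile $t_{-i}$, the \emph{menu} $p_{t_{-i}}:2^M\to[0,\infty]$ has minimum $0$. For every feasible $t$ we have $\E\,\MS(X(t),t)\le C\,\Opt(t)$. Almost surely, on feasible instances, $X_i(t)$ minimizes $t_i(S)+p_{t_{-i}}(S)$ and \eqref{eq:cyc} holds. If the mechanism is deterministic, so is $(X,p)$.
\end{lemma}

\begin{proof}
For an integer $B$, replace each extended type $t+\infty_D$ by $t(S\setminus D)+B|S\cap D|$ and run the mechanism. Call the allocation $X^B$. Given the other reports, the payment of a machine depends only on its bundle. Among the bundles that it can get with a rational type, let $p^B(S)$ be the largest payment minus the payment for $S$. For the other bundles let $p^B(S)=\infty$.

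The pairs $(X^B,p^B)$ lie in a compact metrizable product space. So their laws converge weakly along a subsequence; let $(X,p)$ have the limit law. On a feasible instance $t$, the allocation $X^B(t)$ incurs an infinite extended cost with probability at most $C\,\Opt(t)/B$. The probability of each allocation converges, so the bound on the expected makespan follows. The remaining assertions are countably many closed conditions. Each holds for every $B$ whenever the costs in it are finite, so it holds almost surely in the limit.
\end{proof}

By Fatou's lemma, we have the following for every fixed sequence of instances $t^r$ and numbers $o_r>0$.
\begin{itemize}
\item[(F)] If $\Opt(t^r)=O(o_r)$, then almost surely $\MS(X(t^r),t^r)=O(o_r)$ along a subsequence.
\end{itemize}
We use (F) only for countably many sequences, none of which depends on $(X,p)$. So we may fix an outcome $(X,p)$ for which all these statements and those of Lemma~\ref{lem:limit} hold.

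\subsection{Truncation}

Let $a$ be a submodular machine, called the \emph{root}. The other machines report a profile $b$ of extended additive types whose finite entries are positive. For an extended additive type $t$ of the root, put
\[
U(t,b)=\min_S\big(t(S)+p_b(S)\big),\qquad P(D,b)=U(\infty_D,b).
\]
A bundle attaining the minimum is \emph{$t$-optimal}. Note that $U$ is nonnegative and monotone in $t$. We think of $P(D,b)$ as the price of getting rid of $D$, and we omit $b$ when it is clear. For rational $\Theta>0$, the \emph{truncation} $\min(t,\Theta)$ is a finite submodular type.

\begin{lemma}\label{lem:trunc}
\begin{enumerate}
\item[(a)] $p_b(S)=0$ only for $S=M$.
\item[(b)] Let the root report $\min(t,\Theta)$. If $U(t,b)<\Theta$, its bundle is $t$-optimal. If $U(t,b)>\Theta$, it gets $M$ at cost $\Theta$.
\item[(c)] If $\Opt(t^r,b^r)=o(\Theta_r)$, then $U(t^r,b^r)\le\Theta_r$ for infinitely many $r$. In particular, $U$ is finite on feasible instances. For a deterministic mechanism, $U(t,b)\le C\,\Opt(t,b)$.
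\item[(d)] Let $e\notin D$. Suppose $\Opt(\infty_D,b^r)=O(r^{-2})$ and the costs of $e$ in $b^r$ are bounded away from $0$. Then $P(D\cup\{e\},b^r)>P(D,b^r)$ for some $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With the type $r^{-1}\one_e$, the optimum is at most $1/r$. By (F), the root gets $e$ for some $r$. Then $p_b(S)\ge1/r$ for all $S\not\ni e$.

(b) The minimum of $\min(t(S),\Theta)+p_b(S)$ is $\min(U(t,b),\Theta)$. In the first case a minimizer is $t$-optimal. In the second it has price $0$ and cost $\Theta$, and (a) applies.

(c) If $U(t,b)>\Theta$, then by (b) the truncated instance has makespan at least $\Theta$. Its optimum is at most $\Opt(t,b)$. Now apply (F), or the deterministic guarantee.

(d) By (F), for some $r$ the root gets $e$ when it reports $\infty_D+r^{-2}\one_e$. Then $P(D,b^r)+r^{-2}\le P(D\cup\{e\},b^r)$, and $P(D,b^r)$ is finite by (c).
\end{proof}

\subsection{The main characterization result}

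We say that a function $\phi(y,z)$ \emph{increases with} an expression $\ell(y,z)$ if $\ell(y,z)<\ell(y',z')$ implies $\phi(y,z)\le\phi(y',z')$.

\begin{lemma}\label{lem:pex}
Let $A$ and $B$ be real functions of the rationals $y>0$ and $z>z_0$. Suppose that $A$ increases with $y+z$, $B$ with $z$, and $A-B$ with $y$. Then $A=\lambda(y+z)+\mathrm{const}$ and $B=\lambda z+\mathrm{const}$ for some $\lambda\ge0$.
\end{lemma}

\begin{proof}
For real $u$, let $\bar A(u)=\sup\{A(y,z):y+z<u\}$. Define $\bar B$ from $B$ and $z$, and $\bar H$ from $A-B$ and $y$, in the same way. Letting $y\uparrow w$ and $z\uparrow v$ gives $\bar A(w+v)=\bar H(w)+\bar B(v)$. Hence $\bar B(v+s)-\bar B(v)=\bar H(w+s)-\bar H(w)$ depends only on $s$. This increment is additive and monotone in $s$, so it equals $\lambda s$. Thus all three functions are affine with slope $\lambda$. Finally, $\bar A(y+z)\le A(y,z)\le\bar A(u)$ for all $u>y+z$, and similarly for $B$.
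\end{proof}

\begin{lemma}[Linear prices]\label{lem:linear}
Let $j\ne a$, and let $f,g$ be two tasks with infinite cost on all machines other than $a$ and $j$. Let $y<\infty$ and $z\le\infty$ be the costs of $j$ for $f$ and $g$, and fix all other entries of $b$. Then there is $\lambda>0$ with the following property. For every extended additive $t$ such that $t(f)=\infty$, $t(g)=0$ and $(t,b)$ is feasible, there are constants $\alpha,\beta,z_0$ with
\[
U(t+\infty_g)=\lambda(y+z)+\alpha\quad(z<\infty),\qquad\qquad U(t)=\lambda y+\beta\quad(z_0<z\le\infty).
\]
\end{lemma}

\begin{proof}
Put $t^+=t+\infty_g$, $A=U(t^+)$ and $B=P(\{g\})$. Each row of the table below lists a nonnegative function of $(y,z)$ and a type for the root. It shows which of $f,g$ go to machine $j$ when the function is below or above $\Theta$. In rows 1--5, $z$ is finite.
\begin{center}
\begin{tabular}{cllllc}
 & function & type of the root & below $\Theta$ & above $\Theta$ & increases with\\ \hline
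1 & $A$ & $\min(t^+,\Theta)$ & both & neither & $y+z$\\
2 & $A-U(t)$ & $t+\Theta\one_g$ & both & only $f$ & $z$\\
3 & $P(\{f,g\})-B$ & $\infty_g+\Theta\one_f$ & both & only $g$ & $y$\\
4 & $B$ & $\min(\infty_g,\Theta)$ & only $g$ & neither & $z$\\
5 & $A-B$ & $\infty_g+\min(t^+,\Theta)$ & both & only $g$ & $y$\\
6 & $U(t)$, for $z>z_0$ & $\min(t,\Theta)$ & only $f$ & neither & $y$
\end{tabular}
\end{center}
In each row, the last column follows from the two before it. Indeed, if the function is larger at $(y,z)$ than at $(y',z')$, choose a rational $\Theta$ between the two values and apply weak monotonicity to $j$. Only $f$ and $g$ enter the inequality, since the other costs of $j$ are unchanged. It remains to verify the allocations.

Row 1 is Lemma~\ref{lem:trunc}(b). In row 2 the root never takes $f$. The best bundle without $g$ has value $A$. Bundles with $g$ have value at least $U(t)+\Theta$, and this is attained when $A>U(t)$. This proves row 2, and row 3 is symmetric.

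By Lemma~\ref{lem:trunc}(d), the function in row 3 is positive at $(y/2,r^{-2})$ for some $r$. By row 3 it is positive at every $(y,z)$. So every $\infty_g$-optimal bundle contains $f$, and row 4 follows from Lemma~\ref{lem:trunc}(b). In row 5, the least value of cost plus price is $\min(A,\Theta+B)$. The root's bundle is $t^+$-optimal if $A<\Theta+B$, and $\infty_g$-optimal if $A>\Theta+B$. This proves row 5.

By rows 1, 4, 5 and Lemma~\ref{lem:pex}, $A=\lambda(y+z)+\alpha$ and $B=\lambda z+\mathrm{const}$. As $B$ does not involve $t$, neither does $\lambda$. By Lemma~\ref{lem:trunc}(a) and (c), $B$ is positive and $\liminf_{z\to0}B=0$. Hence $\lambda>0$.

Now take $y=1$ and $z=r^2$. Since $t(g)=0$, the optimum of $(t,b)$ stays bounded. So $U(t)\le r$ for infinitely many $r$, while $A=\lambda r^2+O(1)$. Thus $A>U(t)$ at some point $(1,z_0)$, and by row 2 at all points with $z_0<z<\infty$. At these points every $t$-optimal bundle contains $g$. For $z=\infty$, machine $j$ never gets $g$. This proves row 6 for $z_0<z\le\infty$. Rows 1, 2, 6 and Lemma~\ref{lem:pex} give $U(t)=\lambda y+\beta$ for finite $z>z_0$. Row 6 extends this to $z=\infty$.
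\end{proof}

\section{Lower bounds with few tasks}

\subsection{Deterministic mechanisms}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
VCG gives the upper bound. For the lower bound, we may assume $k=\min\{n,m\}\ge2$ and $M=\{1,\dots,k\}$. Machines beyond the first $k$ report $\infty_M$. The \emph{base type} of machine $i\le k$ has cost $y_i$ for task $i$ and $\infty$ for the other tasks.

Take a root $a\le k$, and let the others report base types. Write $P_a(D)$ for the price of $D\subseteq M\setminus\{a\}$. Apply Lemma~\ref{lem:linear} with $f=j$ and $g=a$. For $j\in D$, it shows that $P_a(D)$ is affine in $y_j$, with a slope $\lambda_{aj}>0$ that does not depend on $D$. In particular, $P_a(M\setminus\{a\})$ is a polynomial in $y$. By Lemma~\ref{lem:trunc}(c),
\[
0\le P_a(D)\le C\max_{j\in D}y_j .
\]
So this polynomial has degree one, and the slopes $\lambda_{aj}$ are constants. Letting $y_j\to0$ for $j\in D$ in the same bound, we obtain
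\begin{equation}\label{eq:prices}
P_a(D)=\sum_{j\in D}\lambda_{aj}y_j .
\end{equation}

Next we show that $\lambda_{aj}\lambda_{ja}\ge1$. Let all machines report base types, except that $j$ has a large finite cost $z$ for task $a$. Apply Lemma~\ref{lem:linear} to the root $a$ and $t=\infty_{M\setminus\{a\}}$. It gives $U(t+\infty_a)-U(t)=\lambda_{aj}z+O(1)$ as $z\to\infty$. So for some $y_a=\lambda_{aj}z+O(1)$, machine $a$ does not take task $a$, and $j$ gets $\{j,a\}$. Now regard $j$ as the root. Its choice is optimal, so
\[
y_j+z+P_j(M\setminus\{j,a\})\le y_j+P_j(M\setminus\{j\}).
\]
By \eqref{eq:prices}, $z\le\lambda_{ja}y_a$. Letting $z\to\infty$ proves the claim.

It follows that $\lambda_{aj}+\lambda_{ja}\ge2$, so some root $a$ has $\sum_{j\ne a}\lambda_{aj}\ge k-1$. Let the other machines report base types with $y_j=1$. Let the root be additive, with cost $1$ for task $a$ and a rational cost just below $\lambda_{aj}$ for task $j$. The root must take task $a$, and by \eqref{eq:prices} it takes all other tasks too. The optimum is at most $1$, and the makespan is at least $k$ up to an arbitrarily small error.
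\end{proof}

\subsection{One submodular machine}

We now prove Theorem~\ref{thm:univ}. Number the machines $0,\dots,n-1$, with the submodular machine $0$ as the root. We use $2n$ tasks: a set $E$ of $n$ common tasks, a set $G=\{f_1,\dots,f_{n-1}\}$ of private tasks, and a spare task $g$. Machine $j\ge1$ has positive rational costs $c_j$ on $E$, cost $y_j$ for $f_j$, and infinite cost elsewhere. For an extended cost vector $c_0$ on $E$, let $t[c_0]=c_0+\infty_G$, with cost $0$ for $g$.

By Lemma~\ref{lem:linear}, $U(t[c_0])$ is affine in $y_j$, with a slope $\lambda_j>0$ that does not depend on $c_0$. Put $K=P(G)=U(t[0])$ and $c=(c_0,\dots,c_{n-1})$. Then
\[
U(t[c_0])=K+h(c),
\]
where $h\ge0$ does not depend on $y$.

\begin{lemma}
$K$, and hence each $\lambda_j$, does not depend on $c$.
\end{lemma}

\begin{proof}
For $e\in E$, the difference $P(G\cup\{e\})-P(G)$ is a value of $h$, so it does not depend on $y$. By Lemma~\ref{lem:trunc}(d) it is positive for some $y$, and hence for all $y$. So every $\infty_G$-optimal bundle contains $E$. If the root reports $\min(\infty_G,\Theta)$, machine $j$ therefore gets exactly $\{f_j\}$ when $K<\Theta$, and nothing when $K>\Theta$. By weak monotonicity, $y_j<y_j'$ implies $K(c_j,y_j)\le K(c_j',y_j')$ for all $c_j,c_j'$. Since $K$ is affine in $y_j$, it does not depend on $c_j$.
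\end{proof}

Fix a rational $\sigma>0$ and set all $y_j=\sigma$. This fixes $K$ and $\lambda_1,\dots,\lambda_{n-1}$. Put $\lambda_0=1$. For positive rational $c$ and an integer $\Theta$, let $I(c,\Theta)$ be the instance in which the root reports $\min(t[c_0],\Theta)$. Call a partition $(S_0,\dots,S_{n-1})$ of $E$ \emph{recurrent for $c$} if $X(I(c,\Theta))$ induces it for infinitely many $\Theta$.

\begin{lemma}\label{lem:super}
If $(S_i)$ is recurrent for $c$, and $c'$ differs from $c$ only in row $i$, then
\begin{equation}\label{eq:super}
h(c')\le h(c)+\lambda_i\,(c_i'-c_i)(S_i).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\Theta>K+\max\{h(c),h(c')\}$ that induces the partition. The root's bundle is $t[c_0]$-optimal, which proves the case $i=0$. For $i\ge1$, take rationals $u,u'\ge0$ with
\[
K+\lambda_iu+h(c)<\Theta<K+\lambda_iu'+h(c').
\]
Keep the other reports fixed, and let $i$ report in turn $(c_i,\sigma)$, $(c_i,\sigma+u)$ and $(c_i',\sigma+u')$. By Lemma~\ref{lem:trunc}(b), it gets $S_i\cup\{f_i\}$, then $T\cup\{f_i\}$ for some $T\subseteq E$, and then $\emptyset$. Inequality \eqref{eq:cyc} for this cycle reduces to $u-u'\le(c_i'-c_i)(S_i)$. We can take $u-u'$ arbitrarily close to $(h(c')-h(c))/\lambda_i$.
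\end{proof}

\begin{lemma}\label{lem:vcg}
$h(c)=\sum_{e\in E}\min_i\lambda_ic_{ie}$.
\end{lemma}

\begin{proof}
By \eqref{eq:super}, $h$ is Lipschitz, so it extends to all nonnegative real matrices. Passing to limits, every positive real $c$ has a partition that satisfies \eqref{eq:super}. Where $h$ is differentiable, this forces $\partial h/\partial c_{ie}$ to be $\lambda_i$ if $e\in S_i$ and $0$ otherwise. By Rademacher's theorem, $\sum_i\lambda_i^{-1}\partial h/\partial c_{ie}=1$ almost everywhere, for each $e$. As $h$ is Lipschitz, subtracting $s/\lambda_i$ from every $c_{ie}$ in one column $e$ therefore lowers $h$ by exactly $s$.

It remains to show that $h(c)=0$ if every column of $c$ contains a zero. By continuity we may assume that $c$ is rational. Add $r^{-2}$ to all its entries, and take all $y_j=r^{-2}$. The optimum is then $O(r^{-2})$. By Lemma~\ref{lem:trunc}(c), $h\le U\le1/r$ for infinitely many $r$.
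\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
For $l=1,\dots,L$, let $c^l_{ie}=1+il/L^2$ for all $e\in E$. For two distinct machines, the ratio of their costs is strictly monotone in $l$. So for all but at most $n^2$ values of $l$, a unique machine minimizes $\lambda_ic^l_{ie}$. For such $l$, Lemmas~\ref{lem:super} and~\ref{lem:vcg} show that every recurrent partition gives all of $E$ to that machine. Hence the makespan on $I(c^l,\Theta)$ is at least $n$ for all large $\Theta$.

This holds for almost every $(X,p)$, and the instances do not depend on $(X,p)$. Their optimum is at most $1+n/L+\sigma$: give each machine one common task, $f_j$ to $j$, and $g$ to the root. Averaging over $l$ and using Fatou's lemma as $\Theta\to\infty$, we get
\[
n(1-n^2/L)\le C(1+n/L+\sigma).
\]
Let $L\to\infty$ and $\sigma\to0$.
\end{proof}

\section{Lower bound for truthfulness in expectation}\label{sec:tie}

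This section is independent of the previous two.

\begin{definition}\label{def:thick}
A class of cost functions is \emph{thick} if it is closed under renaming tasks and the following holds. For every $m$ and $\eta>0$, there are $\delta>0$ and a function $t^\circ(S)$ that depends only on $|S|$, such that for every additive $c\ge0$ and every $d:2^M\to[0,\delta]$ with $d(\emptyset)=0$, the function $c+t^\circ+d$ is in the class and $0\le t^\circ+d\le\eta$.
\end{definition}

Submodular $\epsilon$-additive functions are thick. For $\epsilon\le1$, take
\[
t^\circ(S)=\gamma(|S|-\beta|S|^2),\qquad\beta=\epsilon/(4m),\qquad\delta=\gamma\beta,
\]
with $\gamma>0$ small. The second differences of $t^\circ$ equal $-2\delta$, and those of $d$ are at most $2\delta$. All marginal costs are at least $\gamma/2$. The deviation from additivity on $S$ is at most $\gamma\beta|S|^2\le\epsilon\gamma|S|/4$. Replacing the minus sign by a plus sign handles supermodular functions. For coverage functions, take for $t^\circ$ a small multiple of the sum of the functions $\min(1,|S\cap T|)$, $T\neq\emptyset$, which form a basis of the set functions vanishing at $\emptyset$.

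Theorem~\ref{thm:tie} thus follows from the next statement.

\begin{theorem}\label{thm:thick}
Let one machine be additive, and let the other $n-1$ have types in a thick class. If truthful-in-expectation mechanisms with ratio $C$ exist for infinitely many $m$, then $C\ge n$.
\end{theorem}

Fix such mechanisms. We may assume that they treat the tasks symmetrically, since a uniformly random renaming preserves both truthfulness and the ratio.

\subsection{The construction}

A \emph{column} is a vector in $\{0,1,2,\dots,\infty\}^n$ with at least one finite entry. Its \emph{support} is the set of machines with finite entries. For an integer $N\ge2$, let $\mathcal B_N$ be the set of columns with exactly one zero and with all finite entries at most $N$. Choose $m\ge2N|\mathcal B_N|+N$ for which we have a mechanism. Take $t^\circ$ and $\delta\le1$ from Definition~\ref{def:thick} with $\eta=1/N$, and put
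\[
L=N2^m,\qquad\tau=\delta/L.
\]
Let $\Gamma$ take the value $l\tau$ with probability $\tau(1-\tau)^{l-1}$, for $l\ge1$. It has mean $1$ and variance at most $1$, and $\Pr(\Gamma\le\sigma)\le\sigma$. It also satisfies
\begin{equation}\label{eq:geom}
\E[\psi(\Gamma)-\psi(\Gamma-\tau)]=\tau\,(\E\psi(\Gamma)-\psi(0))
\end{equation}
for every $\psi$ of at most linear growth.

A matrix $k$ of $m$ columns defines a random instance. If $k_{ie}$ is finite, let $c_{ie}$ be a sum of $k_{ie}$ copies of $\Gamma$. Otherwise let $c_{ie}=1/\tau$. The additive machine has type $c_i$. Every other machine has type $c_i+t^\circ+d_i$, where $d_i(S)$ is uniform on $\{\delta/L,2\delta/L,\dots,\delta\}$ for $S\ne\emptyset$. All these choices are independent, and all distributions are countably supported. Write $\Pr_k$ for probability over the instance and the mechanism.

Let $w(k)=\sum_e\min_ik_{ie}$. For any fixed perturbations $d_i$ with values in $[0,\delta]$, the expected optimum is at most $w(k)+1$. Therefore
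\begin{equation}\label{eq:load}
\E\max_ic_i(A_i)\le C(w(k)+1).
\end{equation}
Below, constants in $O(\cdot)$ depend only on $n$, $C$ and an upper bound on $w(k)$. By \eqref{eq:load}, a task goes to a machine outside its support with probability $O(\tau)$.

\subsection{Eliminating the other machines}

For $1\le k_{ie}<\infty$, let $\Delta_{ie}\phi(k)=\phi(k)-\phi(k')$, where $k'$ is $k$ with $k_{ie}$ lowered by one. Fix a non-additive machine $a$. The \emph{probe} $b^j$, for $j\ne a$, is the column with entry $1$ at $a$ and $j$, and $\infty$ elsewhere.

\begin{lemma}\label{lem:elim}
Suppose that the column of task $e$ has no zero and has support $\{a\}\cup J$, where $a\notin J\ne\emptyset$. For each $j\in J$, let $e_j\ne e$ be a task with column $b^j$. Put
\[
\mathcal D=\Delta_{ae}\prod_{j\in J}\Delta_{je_j}-\sum_{j\in J}\Delta_{je}\,\Delta_{ae_j}\prod_{l\in J\setminus\{j\}}\Delta_{le_l}.
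\]
Then $\mathcal D\Pr_k(\mathcal E)=O(1/N)$ for every event $\mathcal E$ determined by the bundle $A_a$.
\end{lemma}

\begin{proof}
Let $V_i(t)$ be the expected cost minus the expected payment of machine $i$ at the instance $t$. Subtract a function of $t_{-i}$ so that $V_i$ vanishes at one fixed type of $i$. If $t$ and $t'$ differ only in the type of $i$, truthfulness gives
\begin{equation}\label{eq:ic}
\E_{t'}[(t_i'-t_i)(A_i)]\le V_i(t')-V_i(t)\le\E_t[(t_i'-t_i)(A_i)].
\end{equation}
In particular, $V_i$ is integrable on our random instances.

Fix $S\ne\emptyset$. For $s\in\{0,\delta\}$, let $u_i^s(k)$ be the expectation of $V_i$ when $d_a(S)$ is frozen at $s$. Put $v_i=(u_i^\delta-u_i^0)/\delta$. Apply \eqref{eq:ic} to the $L$ steps of $d_a(S)$ from $0$ to $\delta$. The resulting lower and upper sums differ by at most $1/L$, so
\begin{equation}\label{eq:va}
v_a(k)=\Pr\nolimits_k(A_a=S)+O(1/L).
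\end{equation}

Next let $f$ be a task whose column has no zero, and let $i$ be in its support. Condition on everything except one summand $\Gamma$ of $c_{if}$. As functions of this summand, let $\phi$ be $V_i$, and let $x$ be the probability that $i$ gets $f$. By \eqref{eq:ic},
\[
\tau x(\Gamma)\le\phi(\Gamma)-\phi(\Gamma-\tau)\le\tau x(\Gamma-\tau).
\]
Using \eqref{eq:geom} for $\phi$ and for $x$, we get $\E x(\Gamma)\le\E\phi(\Gamma)-\phi(0)\le\E x(\Gamma)+\tau$. Thus $\Delta_{if}u_i^s$ is within $\tau$ of the probability that $i$ gets $f$. Summed over the support of $f$, these probabilities give $1-O(\tau)$, for both values of $s$. Since $\tau/\delta=1/L$, it follows that
\begin{equation}\label{eq:feas}
\sum_{i\text{ in the support of }f}\Delta_{if}v_i=O(1/L).
\end{equation}
This holds whatever the other columns are.

Apply $\prod_j\Delta_{je_j}$ to \eqref{eq:feas} for $f=e$. For each $j\in J$, subtract the result of applying $\Delta_{je}\prod_{l\ne j}\Delta_{le_l}$ to \eqref{eq:feas} for $f=e_j$. All terms $v_j$ with $j\in J$ cancel, which leaves $\mathcal Dv_a=O(1/L)$. By \eqref{eq:va}, $\mathcal D\Pr_k(A_a=S)=O(1/L)$.

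Finally, sum over the at most $2^m$ bundles in $\mathcal E$. If $\mathcal E$ contains the empty bundle, use its complement, as $\mathcal D$ annihilates constants.
\end{proof}

\subsection{The reservoir}

Let $\kappa=(k^1,\dots,k^r)$ be a list of columns, and let $N\ge r$. Extend $\kappa$ to a matrix as follows. For each column in $\mathcal B_N$, add a number of copies chosen independently and uniformly from $\{N,\dots,2N-1\}$. These copies form the \emph{reservoir}. Fill the remaining places with all-zero columns. The added columns do not change $w$.

Let $Q^N_\kappa$ be the resulting distribution of the allocation of the $r$ listed tasks. There are countably many lists. So along a subsequence of $N$, every $Q^N_\kappa$ converges to a distribution $Q_\kappa$.

\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item[(a)] Reordering $\kappa$ reorders the tasks in $Q_\kappa$ in the same way.
\item[(b)] If $k^r$ has exactly one zero, at machine $i$, then task $r$ goes to $i$ almost surely. The other tasks then have the distribution $Q_{(k^1,\dots,k^{r-1})}$.
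\item[(c)] For listed tasks $e,e_j$ as in Lemma~\ref{lem:elim}, we have $\mathcal DQ_\kappa(\mathcal E)=0$ for every event $\mathcal E$ determined by the listed tasks that $a$ gets.
\item[(d)] Regard $\kappa$ as an additive instance, and let $\rho(\kappa)$ be the sum of the square roots of its finite entries. Then
\[
\E_{A\sim Q_\kappa}\MS(A,\kappa)\le C\,\Opt(\kappa)+(C+1)\rho(\kappa).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds by symmetry. Part (c) follows by averaging Lemma~\ref{lem:elim} over the reservoir.

(b) For large $N$, task $r$ is exchangeable with at least $N$ reservoir tasks. Let $\sigma=N^{-1/2}$. The probability that it has $c_{jr}\le\sigma$ for some $j\ne i$ is at most $n\sigma$. By \eqref{eq:load}, the expected number of tasks that are assigned at a cost above $\sigma$ is $O(1/\sigma)$. So task $r$ fails to go to $i$ with probability at most $n\sigma+O(1/(\sigma N))$, which tends to $0$.

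Counting task $r$ as a part of the reservoir shifts one uniform count by one. This changes the distribution of the reservoir by $1/N$ in total variation, which proves the second claim.

(d) Let $Z$ be the sum of $|c_{ie}-k_{ie}|$ over the finite entries of $\kappa$. Then $\E Z\le\rho(\kappa)$. The optimum of the random instance is at most $\Opt(\kappa)+Z+1/N$. With probability $1-o(1)$, every listed task stays in its support. In that case the makespan is at least $\MS(A,\kappa)-Z$.
\end{proof}

\subsection{Hidden weights}

We keep the non-additive machine $a$ fixed. Call a column \emph{admissible} if it has at most one zero and its support contains $a$ and some other machine.

For $\theta\in\Omega=(0,1]^{n-1}$, with coordinates indexed by $j\ne a$, put
\[
q_a=1,\qquad q_j=(1-\theta_j)/\theta_j.
\]
For an admissible column $k$, consider the following race. Repeatedly draw a machine from the support of $k$, with probabilities proportional to $q_i$. The winner is the first machine $i$ to have been drawn $k_i$ times. Let $W_k(\theta)$ be the probability that $a$ wins. This is also the probability that $a$ gets the task under VCG with weights $1/q_i$, when the costs are independent Gamma variables with shapes $k_i$.

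\begin{lemma}\label{lem:hidden}
There is a probability measure $\mu^a$ on $\Omega$ such that, for every list $\kappa=(k^1,\dots,k^r)$ of admissible columns and every $T\subseteq\{1,\dots,r\}$,
\[
Q_\kappa(A_a=T)=\int_\Omega\prod_{e\in T}W_{k^e}\prod_{e\notin T}(1-W_{k^e})\,d\mu^a.
\]
\end{lemma}

\begin{proof}
Introduce commuting indeterminates $x_k$ and $\bar x_k$ for each admissible $k$. A monomial $F$ defines a list $\kappa$ with one task for each factor. Let $\Lambda(F)$ be the $Q_\kappa$-probability that $a$ gets all tasks of the $x$-factors and no task of the $\bar x$-factors. This is well defined by Lemma~\ref{lem:Q}(a), and $\Lambda(1)=1$. Extend $\Lambda$ linearly to polynomials. Write $\phi\equiv\psi$ if $\Lambda(F\phi)=\Lambda(F\psi)$ for all $F$. This relation respects sums and products. By Lemma~\ref{lem:Q}(b),
\begin{equation}\label{eq:bdry}
(x_k,\bar x_k)\equiv(1,0)\ \text{ if }k_a=0,\qquad(x_k,\bar x_k)\equiv(0,1)\ \text{ if }k_j=0\text{ for some }j\ne a.
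\end{equation}

\emph{The recurrence.} Put $\theta_j=x_{b^j}$. Let $k$ be a column without zeros, with support $\{a\}\cup J$, and let $\xi$ stand for $x$ or $\bar x$. Apply Lemma~\ref{lem:Q}(c) to the list and the event of the monomial $F\xi_k\prod_{j\in J}\theta_j$. By \eqref{eq:bdry}, the operator $\Delta_{je_j}$ turns the factor $\theta_j$ into $\theta_j-0$, and $\Delta_{ae_j}$ turns it into $\theta_j-1$. Writing $k-1_i$ for $k$ with entry $i$ lowered by one, we obtain
\begin{equation}\label{eq:rec}
(\xi_k-\xi_{k-1_a})\prod_{j\in J}\theta_j+\sum_{j\in J}(\xi_k-\xi_{k-1_j})(1-\theta_j)\prod_{l\in J\setminus\{j\}}\theta_l\equiv0.
\end{equation}
For $J=\{j\}$ this reads $\xi_k\equiv\theta_j\xi_{k-1_a}+(1-\theta_j)\xi_{k-1_j}$. Let $b^{j,K}$ be the column with $1$ at $a$, $K$ at $j$, and $\infty$ elsewhere. Induction and \eqref{eq:bdry} give
\begin{equation}\label{eq:power}
\bar x_{b^{j,K}}\equiv(1-\theta_j)^K.
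\end{equation}

\emph{The measures.} By \eqref{eq:power} with $K=1$, the number $\Lambda\big(F\prod_j\theta_j^{\alpha_j}(1-\theta_j)^{\beta_j}\big)$ is a probability, for every monomial $F$ and all exponents. We use the multivariate Hausdorff moment theorem~\cite{HS33}. It states that a linear functional on polynomials in $\theta$ that is nonnegative on all products $\prod_j\theta_j^{\alpha_j}(1-\theta_j)^{\beta_j}$ is integration against a unique finite Borel measure on $[0,1]^{n-1}$. So there are measures $\mu_F$ with
\[
\Lambda(F\phi(\theta))=\int\phi\,d\mu_F\qquad\text{for all polynomials }\phi.
\]
Let $\mu^a=\mu_1$, a probability measure. Lemma~\ref{lem:Q}(d) for the single column $b^{j,K}$, together with \eqref{eq:power}, gives
\[
K\int(1-\theta_j)^Kd\mu^a\le C+(C+1)(1+\sqrt K).
\]
Letting $K\to\infty$ shows that $\mu^a(\theta_j=0)=0$. So $\mu^a(\Omega)=1$.

\emph{Solving the recurrence.} Finite signed measures on the cube are determined by their moments. Hence \eqref{eq:rec} yields an identity between measures. On $\Omega$ we may divide it by $\prod_{j\in J}\theta_j$, and we get
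\[
\Big(\sum_{i\in\{a\}\cup J}q_i\Big)\,d\mu_{F\xi_k}=\sum_{i\in\{a\}\cup J}q_i\,d\mu_{F\xi_{k-1_i}}.
\]
This is the recurrence of the race, and \eqref{eq:bdry} gives its boundary values. By induction on the sum of the finite entries of $k$,
\[
d\mu_{Fx_k}=W_k\,d\mu_F\quad\text{and}\quad d\mu_{F\bar x_k}=(1-W_k)\,d\mu_F\qquad\text{on }\Omega.
\]
Now let $F$ be the monomial of the event $A_a=T$. Removing its factors one at a time shows that the integral in the lemma equals $\mu_F(\Omega)$. This is at most $\Lambda(F)=Q_\kappa(A_a=T)$. Both sides sum to $1$ over all $T$, so they are equal.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:thick}]
Fix $\epsilon>0$. Choose $\gamma\in[1,1+\epsilon]^n$ such that $\mu^a(q_j=\gamma_j/\gamma_a)=0$ for every non-additive machine $a$ and every $j\ne a$. This excludes only countably many values of each ratio, so almost every $\gamma$ will do. Let $k_i=\lceil K\gamma_i\rceil$, and let $\kappa$ consist of $n$ copies of the column $k$.

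Let $K\to\infty$. By the law of large numbers, $W_k\to1$ if $q_j<\gamma_j/\gamma_a$ for all $j\ne a$, and $W_k\to0$ if $q_j>\gamma_j/\gamma_a$ for some $j$. One of these holds $\mu^a$-almost surely. By Lemma~\ref{lem:hidden}, the probability that $a$ gets some but not all of the $n$ tasks is
\[
\int\big(1-W_k^n-(1-W_k)^n\big)\,d\mu^a\longrightarrow0.
\]
If the tasks are split, at least two machines get some but not all of them, and one of these two is non-additive. So with probability $1-o(1)$ a single machine gets all the tasks, and then $\MS(A,\kappa)\ge nK$.

On the other hand, $\Opt(\kappa)\le(1+\epsilon)K+1$ and $\rho(\kappa)=O(\sqrt K)$. Lemma~\ref{lem:Q}(d) now gives $n\le C(1+\epsilon)$, and $\epsilon$ was arbitrary.
\end{proof}

\appendix

\section{A mechanism for two additive machines}

We prove Theorem~\ref{thm:upper}. Let machines $1$ and $2$ be additive. Write $T(A)=\sum_it_i(A_i)$ for the total cost, and put $\gamma=1/(100n)$ and $\eta=1/(12n)$.

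\paragraph{The mechanism.}
Let $A^0$ minimize $T(A)$. For $i=1,2$, let $A^i$ minimize $T(A)-\gamma t_i(A_i)$. These are three weighted VCG allocations. Let $O=A^1_1\cap A^2_2$. For $Y\subseteq O$, obtain $B^1$ from $A^1$ by moving $Y$ to machine $2$, and obtain $B^2$ from $A^2$ by moving $Y$ to machine $1$. Choose $Y$ to minimize the sum of the makespans of $B^1$ and $B^2$. Output $A^0$, $B^1$ and $B^2$ with probabilities $1-\eta$, $\eta/2$ and $\eta/2$, and use the weighted VCG payments of $A^0$, $A^1$ and $A^2$, respectively.

Moving $Y$ does not change the bundles of the other machines. Nor does it change the probability that machine $1$ or $2$ gets any given task. So all expected utilities are those of a fixed mixture of three truthful mechanisms. Hence the mechanism is truthful in expectation.

\paragraph{The ratio.}
If the optimum is $0$, so is the makespan. Otherwise scale the costs so that the optimum is $1$. Comparing with an optimal schedule gives $T(A^0)\le n$ and
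\begin{equation}\label{eq:wvcg}
T(A^i)-\gamma t_i(A^i_i)\le n-\gamma\qquad(i=1,2).
\end{equation}
For $e\in O$, the optimality of $A^1$ and $A^2$ gives $(1-\gamma)t_1(e)\le t_2(e)$ and $(1-\gamma)t_2(e)\le t_1(e)$. So for every $Y$,
\[
T(B^i)\le\frac{T(A^i)}{1-\gamma}\le\frac n{(1-\gamma)^2}\le n+3\gamma n=n+0.03.
\]
If $T(A^0)\le n-\gamma/2$, the expected makespan is at most
\[
n-(1-\eta)\gamma/2+3\eta\gamma n\le n-\gamma/5=n-1/(500n).
\]

Assume now that every allocation has total cost above $n-\gamma/2$. Then \eqref{eq:wvcg} gives $t_i(A^i_i)>1/2$ for $i=1,2$. It suffices to find $Y$ for which $B^1$ or $B^2$ has makespan at most $n-0.1$. Indeed, the expected makespan is then at most $n-0.035\eta\le n-1/(500n)$.

Suppose that $Y=\emptyset$ does not work. Then in each $A^i$, one machine has load above $n-0.1$, and the others have total load below $0.13$. That machine must be $i$. Consider the allocation that gives $O$ to machine $1$, places the tasks outside $A^1_1$ as in $A^1$, and places $A^1_1\setminus O$ as in $A^2$. By monotonicity and subadditivity, its total cost is at most $t_1(O)+0.26$. Hence
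\[
t_1(O)>n-\gamma/2-0.26>1.7.
\]
Every task costs at most $1$ on some machine. So the optimality of $A^1$ gives $t_1(e)\le1/(1-\gamma)\le1.01$ for $e\in O$. Take a minimal $Y\subseteq O$ with $t_1(Y)\ge0.3$. Then $t_1(O\setminus Y)\ge0.39$ and $t_2(Y)\ge0.29$. Thus two machines have load at least $0.29$ in $B^1$. Its makespan is therefore at most $n+0.03-0.29<n-0.1$, which completes the proof. \qed

\end{document}
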